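\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Te}{T_{\rm eff}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\vskip5mm\noindent\underline{#1}\vskip2mm}

\begin{document}

\title{Wrapped M-branes: the distribution of topologies\\ in the continuum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A membrane wrapped around the eleventh dimension of M-theory carries a gauged XY model whose flux tubes perform Dehn surgery on it. We sum over all configurations of these tubes on a lattice and find the continuum limit, for a base of any genus and every string coupling except a single critical one. At strong coupling only Seifert manifolds of Euler number zero survive, and the Kaluza-Klein photon is a free massive field. At weak coupling all Euler numbers occur, with exactly Gaussian weights, and Kaluza-Klein momentum is confined with a tension that we compute. The distribution of topologies jumps at the critical point, and the photon mass drops to zero from a universal value. The critical coupling is unchanged by a large class of fluctuations of the world-brane metric.
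\end{abstract}

\section{Introduction}

The type IIA string is believed to be the membrane of M-theory, wrapped around a circle of radius $R=\kappa^{2/3}$, where $\kappa$ is the string coupling constant \cite{m}. For the string, the sum over topologies is a sum over the genus of a surface $\Sigma$. For the wrapped membrane it should also run over the ways in which a circle can be fibred over $\Sigma$, that is, over Seifert manifolds.

Schmidhuber \cite{s1} turned this sum into a problem of statistical mechanics. The eleventh coordinate and the Kaluza-Klein part of the world-brane metric form an XY model coupled to Maxwell theory, and its flux tubes are lines of Dehn surgery. By comparing the action and the entropy of a single tube, he argued that tubes of vorticity $m$ condense at $\kappa\sim 2/(m\sqrt n)$, where $n$ is the wrapping number. His main conclusion was a second-order transition at the largest of these values, above which $\Sigma\times S^1$ dominates. It was assumed that two-dimensional gravity does not move this point. In a sequel \cite{s2}, a dilute gas of classical solutions with dynamical metric was argued to confine Kaluza-Klein momentum. Neither paper determines the probability of a given topology.

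In this paper we determine these probabilities for the model of \cite{s1}, without a dilute gas approximation. Let $Q$ be the total vorticity, so that the Euler number of the fibration is $-Q/n$. We prove that, as the cutoff is removed,
\begin{equation}\label{main}
P(Q)\ \to\ \begin{cases}\delta_{Q,0} & \hbox{for }\kappa>\kappa_c\ ,\\[1mm]
\hbox{const}\cdot\exp\{-\pi Q^2/(2e^2|\Sigma|)\} & \hbox{for }\kappa<\kappa_c\ .\end{cases}
\end{equation}
Here $e$ is the gauge coupling and $|\Sigma|$ is the area. For $n=1$ this is the complete distribution of topologies over $\Sigma$. We also obtain the joint distribution of all magnetic fluxes, and hence all contractible Wilson loops, in both phases.

The duality that we use, and the heuristic picture of the gauged XY model, go back to \cite{gauged}. Massive free gauge fields have been obtained rigorously from lattice Higgs models in \cite{proca}, in limits where the lattice couplings are driven to the Gaussian point. Here the stiffness is held fixed, so vortices have a finite density per lattice site. For the {\it ungauged} model, the Kosterlitz-Thouless transition \cite{kt} was established in \cite{fs} and identified with the roughening transition of the dual heights in \cite{lammers}. Gaussian scaling limits of these heights were proved deep in the rough phase in \cite{bpr}, and in the whole rough phase in the recent preprint \cite{oai}. We take these results as input. The limit theorems concern planar domains and the torus, where the mean height is subtracted. The topology of the membrane turns out to be governed by just this mean height, taken modulo one, on a closed surface of any genus. Our main work is to find its distribution there and to restore the Maxwell term.

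The lattice model is defined in section 2 and dualized in section 3. The mean height is studied in section 4. The results are stated in full and derived in section 5. Section 6 discusses confinement and what remains open.

\section{Wrapped M-branes on a lattice}

Let us recall the model. The world-brane line element is $ds_\Sigma^2+L^2(d\sigma_3+A)^2$ with $L=nR$. In terms of $\Theta=x_{11}/R$ and $\tilde A=nA$, the part of the action that involves these two fields is \cite{s1}
\begin{equation}\label{cont}
S=\frac1{4\pi}\int_\Sigma\Big\{\frac1T(\partial_\alpha\Theta-\tilde A_\alpha)^2+\frac1{4e^2}\tilde F_{\alpha\beta}\tilde F^{\alpha\beta}\Big\}\ ,\qquad
T=\frac1{n\kappa^2}\ ,\quad e^2=\frac T\gamma\ .
\end{equation}
The constant $\gamma>0$ multiplies the Hilbert-Einstein term. Strong string coupling is low temperature $T$.

We take $\Sigma$ to be a closed, connected, oriented surface glued edge to edge from finitely many unit squares. Every genus can be obtained in this way, and $\Sigma$ is flat except at finitely many cone points. Each unit square is divided into $N\times N$ plaquettes of side $a=1/N$, where $N$ is a power of two. The squares of side $2^{-j}$ that arise by repeated halving will be called cells of level $j$.

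We use the Villain form of (\ref{cont}) in unitary gauge. Each link $b$ carries a real number $V_b$, which represents $\tilde A-d\Theta$. Each plaquette $p$ carries an integer vorticity $m_p$. The flux of $\tilde A$ through $p$ and the action are
\begin{equation}\label{latt}
\Phi_p=(dV)_p+2\pi m_p\ ,\qquad S=\frac1{4\pi}\Big\{\sum_b\frac{V_b^2}{T_b}+\sum_p\frac{\Phi_p^2}{w_p}\Big\}\ .
\end{equation}
In the {\it homogeneous} model, $T_b=T$ and $w_p=2e^2a^2$. We allow general positive $T_b$ and $w_p$ because this includes other metrics. If $L$ varies over $\Sigma$ and $ds^2_\Sigma$ has a conformal factor $e^{2\phi}$, then
$$T_b=T\,\frac{nR}{L}\ ,\qquad w_p=2e^2a^2\,e^{2\phi}\Big(\frac{nR}L\Big)^3\ .$$
We write $w(\Lambda)=\sum_{p\in\Lambda}w_p$ and $w_\Sigma=w(\Sigma)$.

Following \cite{s1}, the three-manifold that belongs to a configuration is obtained from $\Sigma\times S^1$ by surgery with Seifert invariant $m_p/n$ on the fibre over each plaquette. This fibre is exceptional if $n$ does not divide $m_p$. The Euler number of the fibration is $-Q/n$, where
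$$Q=\sum_pm_p=\frac1{2\pi}\sum_p\Phi_p\ .$$
The manifold has one of the product geometries $S^2\times\R$, $E^3$, $H^2\times\R$ if $Q=0$. Otherwise it has one of the twisted geometries $S^3$, Nil, $\widetilde{SL}_2$ \cite{scott}. For $n=1$ it is the circle bundle determined by $Q$; over the sphere this is the lens space $L(|Q|,1)$.

Our observables are the distribution $P(Q)$ and the generating functional
$$W[\xi]=\Big\langle\exp\Big\{i\sum_p\xi_p\Phi_p\Big\}\Big\rangle\ .$$
Here $\xi$ is a bounded, piecewise continuous real function on $\Sigma$. Functions are always evaluated at the centers of the plaquettes.

\section{Magnetic flux and integer heights}

Let us treat $\Phi$ as an independent variable and impose $\Phi-dV\in2\pi\Z$ by inserting $\sum_{h_p\in\Z}e^{-ih_p(\Phi-dV)_p}$ for each plaquette. The integrals over $V$ and $\Phi$ are then Gaussian, with variances $2\pi T_b$ and $2\pi w_p$. They give
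\begin{equation}\label{dual}
W[\xi]=e^{-\pi\sum w_p\xi_p^2}\ \av{e^{2\pi(h,w\xi)}}_\Omega\ ,\qquad
\Omega(h)=\sum_bT_b(\nabla_bh)^2+\sum_pw_ph_p^2\ .
\end{equation}
Here $\nabla_bh$ is the difference of the ``heights'' on the two sides of $b$, and $(h,q)=\sum h_pq_p$. For a quadratic form $B$, the bracket $\av{\cdot}_B$ is the average over integer $h$ with weight $e^{-\pi B(h)}$. If one integrates out $V$ in (\ref{latt}) instead, the vorticities get the weight $e^{-\pi(m,\Omega^{-1}m)}$.

For constant $\xi=\vartheta$, (\ref{dual}) reads
\begin{equation}\label{theta}
\sum_QP(Q)\,e^{2\pi i\vartheta Q}=\sum_he^{-\pi\Omega(h-\vartheta)}\Big/\sum_he^{-\pi\Omega(h)}\ .
\end{equation}
Define the mean height $\bar h=(h,w)/w_\Sigma$. Then $\Omega(h-\vartheta)=\Omega'(h)+w_\Sigma(\bar h-\vartheta)^2$, where
$$\Omega'(h)=\sum_bT_b(\nabla_bh)^2+\sum_pw_p(h_p-\bar h)^2$$
is invariant under constant shifts. For such forms, heights are counted modulo a common integer. When we take Fourier coefficients of (\ref{theta}), the sum over this integer extends the $\vartheta$-integral to the real line. The result is
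\begin{equation}\label{exact}
\frac{P(Q)}{P(0)}=e^{-\pi Q^2/w_\Sigma}\ \av{e^{2\pi iQ\bar h}}_{\Omega'}\ .
\end{equation}
So the weights of the topologies are Fourier coefficients of the distribution of $\bar h$ modulo one.

\head{Three inequalities}

The following hold for Gaussian weights on any lattice, with real $q$ and $t$.
\begin{itemize}
\item[(I1)] If $B$ is increased as a quadratic form, then $\av{e^{i(h,q)}}_B$, which is positive, increases. The quantities $\av{e^{(h,q)}}_B$, $\av{(h,q)^2}_B$ and $\sum e^{-\pi B(h-t)}/\sum e^{-\pi B(h)}$ decrease.
\item[(I2)] $\av{(h,q)^2}_B\le(q,B^{-1}q)/2\pi$.
\item[(I3)] If $h$ runs over the lattice shifted by $t$, with the same weight $e^{-\pi B(h)}$, then $|\av{e^{i(h,q)}}|$ is at most its value for $t=0$.
\end{itemize}
(I1) follows from the work of Regev and Stephens-Davidowitz \cite{rsd}, and (I2) is Gaussian domination; see \cite{ahps} for their use in height models.

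(I3) follows from the duplication argument of \cite{ginibre}. Take $h$ from the shifted lattice and an independent $h'$ from the unshifted one. The vectors $h_\pm=h\pm h'$ agree modulo twice the lattice. Given their common class, they are independent and identically distributed. Hence
$$\cos(h',q)-\cos\big((h,q)+\delta\big)=2\sin\frac{(h_+,q)+\delta}2\ \sin\frac{(h_-,q)+\delta}2$$
has nonnegative mean for every phase $\delta$, which is (I3).

One may regard the $\nabla_bh$ as independent integers, whose circulations are forced to vanish by infinite terms in $B$. Dropping some of these constraints lowers $B$, so (I1) applies. We call this ``cutting''. For instance, keeping only the constraints inside a square produces free boundary conditions there.

\head{What is known without the gauge field}

Write $\av{\cdot}_T$ for the average with the massless form $T|\nabla h|^2\equiv T\sum_b(\nabla_bh)^2$, and put
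$$\psi(u)=\sum_b\nabla_bh\,\nabla_bu\ .$$
Let $T_c$ be the roughening point of this model. It is the supremum of the $T$ for which $\av{h^2}_T$, at the center of a square with zero boundary heights, is unbounded as the square grows. One has $0<T_c<\infty$ \cite{fs}. We quote three results.
\begin{itemize}
\item[(F1)] \cite{oai} For $T\le T_c$ there is a number $v(T)\equiv1/(2\pi\Te)>0$ with the following property. Let $u$ be smooth with compact support inside a square. With either free or zero boundary conditions on the square, $\psi(u)$ converges in law, as $a\to0$, to a centered Gaussian of variance $v\int|\nabla u|^2$. Moreover $v=\lim v_l$, where $v_l$ is the variance of $\psi(\sigma_1)$ on a free unit square of $l\times l$ plaquettes. The function $v$ is continuous for $T<T_c$, and $\Te(T_c)=1/4$.\footnote{Theorem 1.1 and sections 2 and 3 of \cite{oai}. In the notation used there, $k=2\pi/T$ and $a(k)=2\pi/\Te$.}
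\item[(F2)] \cite{lammers} Consider spins $e^{i\theta}$ on the sites, with weight $\sum_Je^{-\pi TJ^2+iJ(\theta_x-\theta_y)}$ for each link $xy$. For $T>T_c$, the function $G(x,y)=\av{e^{i(\theta_x-\theta_y)}}$ decays exponentially on $\Z^2$, and hence uniformly on free boxes.
\item[(F3)] \cite{ahps} On any graph, $G(x,y)\le\sum_{z\in\partial D}G_D(x,z)\,G(z,y)$. Here $D$ is a finite region around $x$ whose boundary separates $x$ from $y$, and $G_D$ is computed on $D$ alone.
\end{itemize}

Let us note two consequences of (F1). Cutting a large free square into squares of side $l$ gives $v\le v_l+1/(2\pi Tl)$, where the last term bounds the links on the cuts by (I2). Each $v_l$ is continuous and decreasing in $T$. So $v$ is decreasing and upper semicontinuous, and therefore
\begin{equation}\label{left}
\Te\uparrow\tfrac14\quad\hbox{as}\quad T\uparrow T_c\ .
\end{equation}
Cutting all constraints bounds $v$ by the variance $v_*(T)$ of one integer with weight $e^{-\pi Tj^2}$. Poisson summation gives $v_*(T)=1/(2\pi T)-v_*(1/T)/T^2$. Thus $\Te>T$, and in particular $T_c<1/4$.

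\section{The mean height}

We now study the massless heights on the closed surface $\Sigma$ through
$$f(q)=\av{e^{2\pi i(h,q)}}_T\ ,\qquad\sum_pq_p=Q\in\Z\ .$$

\head{Strong coupling}

Let $T\le T_c$, and let $q_p=a^2\rho_p$, where $\rho$ is a fixed function that is constant on the cells of some level. We will show that
\begin{equation}\label{rough}
f(q)\ \to\ \begin{cases}0&\hbox{if }Q\ne0\ ,\\[1mm]
\exp\{-2\pi^2v\int\rho\,(-\Delta)^{-1}\rho\}&\hbox{if }Q=0\ .\end{cases}
\end{equation}
The idea is to derive the Schwinger-Dyson equation of a free field in small patches and then integrate it over $\Sigma$.

Let $U\subset\Sigma$ be a square that is made of cells and avoids the cone points. Let $u$ be smooth with compact support in $U$. Denote by $\chi(u)$ the conditional average of $e^{i\psi(u)}$, given all heights outside $U$. After the harmonic extension of these heights is subtracted, the heights in $U$ run over a shifted lattice with zero boundary values. By (I3), $|\chi(u)|$ is at most the average of $e^{i\psi(u)}$ with zero boundary conditions. By cutting, $\av{\chi(u)}_T$ is at least the average with free boundary conditions. According to (F1), both bounds tend to $\chi_0(u)=\exp\{-\frac v2\int|\nabla u|^2\}$. Therefore
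\begin{equation}\label{local}
\av{|\chi-\chi_0|^2}_T=\av{|\chi|^2}_T-2\chi_0\av{\chi}_T+\chi_0^2\ \to\ 0\ .
\end{equation}
So $\psi(u)$ becomes independent of everything outside $U$, including the microscopic heights.

We need this for a slightly larger class of functions. Call a sequence of lattice functions $u_a$ {\it regular in $U$} with limit $u$, if there are smooth $u^{(i)}$ of compact support in $U$ with
$$u^{(i)}\to u\ \hbox{ in }H^1\ ,\qquad\lim_{i\to\infty}\limsup_{a\to0}|\nabla(u_a-u^{(i)})|=0\ .$$
From (I2),
\begin{equation}\label{dom}
\av{\psi(u)^2}_T\le|\nabla u|^2/(2\pi T)\ ,
\end{equation}
so (\ref{local}) extends to regular sequences.

Let $g_a$ solve the lattice equation $-\Delta g_a=q$ in $U$ and vanish outside. This sequence is regular in $U$, and its limit $g$ solves $-\Delta g=\rho$. This is the classical convergence of finite differences in the energy norm \cite{cfl}.\footnote{$g_a$ minimizes $I_a(u)=\frac12|\nabla u|^2-(u,q)$, and $\frac12|\nabla(u-g_a)|^2=I_a(u)-I_a(g_a)$. The lattice minimum tends to the continuum minimum, as one sees by sampling smooth functions and by interpolating lattice functions.} We can write
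$$(h,q)=\psi(g_a)+(h,q')\ ,$$
where $q'$ vanishes in $U$ and still has total charge $Q$. Put $E=e^{2\pi i(h,q)}$. Conditioning on the outside of $U$ and using (\ref{local}), we get for every real $t$
$$\av{e^{it\psi(u)}E}_T=f(q')\,\exp\Big\{-\frac v2\int|\nabla(tu+2\pi g)|^2\Big\}+o(1)\ .$$
The second $t$-derivatives of both sides are bounded uniformly in $a$, by (\ref{dom}). So we may compare first derivatives at $t=0$. Since $\int\nabla u\nabla g=\int u\rho$, this gives
\begin{equation}\label{sd}
\av{\psi(u)\,E}_T=2\pi i\,v\,f(q)\int u\rho\ +\ o(1)\ .
\end{equation}

This equation is linear in $u$ and no longer refers to $U$. By a partition of unity it holds for all smooth $u$ of compact support in $\Sigma^\circ$, the surface without its cone points. By (\ref{dom}) it then holds for all sequences that are regular in $\Sigma^\circ$.

The cone points are harmless. A function that rises logarithmically from 0 to 1 between the distances $\epsilon^2$ and $\epsilon$ from a point has energy $O(1/|\log\epsilon|)$. So smooth functions of compact support in $\Sigma^\circ$ are dense in $H^1(\Sigma)$, and the constant $u=1$ is regular in $\Sigma^\circ$. But $\psi(1)=0$. Equation (\ref{sd}) thus becomes
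$$v\,Q\,f(q)\ \to\ 0\ ,$$
which is the first line of (\ref{rough}).

For $Q=0$, let $u_a$ solve $-\Delta u_a=q$ on all of $\Sigma$, so that $(h,q)=\psi(u_a)$. By the density just noted and the argument used for $g_a$, this sequence is regular in $\Sigma^\circ$. Applying (\ref{sd}) to the charge $tq$ gives
$$\frac d{dt}f(tq)=-4\pi^2v\,t\,f(tq)\int\rho\,(-\Delta)^{-1}\rho\ +\ o(1)\ ,$$
with an error that is uniformly bounded for $0\le t\le1$. Integration yields the second line of (\ref{rough}).

\head{Weak coupling}

Now let $T>T_c$. We will show that, for every $q$ with integer total charge and every $k>0$,
\begin{equation}\label{flat}
0\ \le\ 1-f(q)\ \le\ c\,(\log N)^{22}\sum_pq_p^2\ +\ O(N^{-k})\ .
\end{equation}
The last term is uniform in $q$, and $c,c'$ denote positive constants that depend only on $T$ and $\Sigma$. The proof decomposes $h$ into small loops with independent signs. It is modelled on the random walk and loop expansions of \cite{loops}; a related bound for level lines in the plane appears in \cite{ahps}.

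The differences $J_b=\nabla_bh$ form a conserved current on the links, with trivial homology class. Let us first admit all homology classes. The sum over currents is then the partition function $Z$ of the spins in (F2). By Jacobi's triple product,
$$\sum_Je^{-\pi TJ^2+iJ\theta}\ \propto\ \prod_{i\ge1}(1+t_i\cos\theta)\ ,\qquad t_i=\frac1{\cosh\big((2i-1)\pi T\big)}\ .$$
We drop the constant factor and replace each link by ``strands'' $\alpha=(b,i)$, with $t_\alpha=t_i$. When the product is expanded, a strand is either empty, or occupied in one of two directions with weight $t_\alpha/2$. The net number of occupied strands on $b$ is $J_b$.

At each site, the integral over $\theta$ forces the numbers of incoming and outgoing strands to be equal, say to $d$. Connect them by one of the $d!$ pairings, chosen with probability $1/d!$. The configuration now consists of oriented loops. Reversing a loop does not change the weight. So, given the unoriented loops, the orientations are independent fair signs.

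Let us bound the probability that two non-adjacent sites $x,y$ lie on the same loop. Let $\omega$ be a path of distinct strands from $x$ to $y$. Let $k_z$ be the number of its visits to the site $z$, counting both end points, and put $t(\omega)=\prod_{\alpha\in\omega}t_\alpha/2$. If $k$ pairs at a site are prescribed and $d$ pairs are free, the pairings contribute
$$\frac{d!}{(d+k)!}=\int|s|^{2d}\,d\nu_k(s)\ .$$
Here $\nu_0$ is the uniform distribution on the unit circle. For $k\ge1$, $\nu_k$ has density $(1-|s|^2)^{k-1}/(\pi(k-1)!)$ on the unit disc. Define
$$Z_\omega=\int\prod_zd\nu_{k_z}(s_z)\prod_{\alpha\notin\omega}\big(1+t_\alpha\,{\rm Re}\,s_z\bar s_{z'}\big)\ ,$$
where $z,z'$ in the last factor are the ends of $\alpha$. In the expansion of $G(x,y)$, treat the two insertions as an extra incoming strand at $x$ and an extra outgoing strand at $y$, and pair as before. Following the path that joins them gives
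\begin{equation}\label{walk}
Z\,G(x,y)=\sum_\omega t(\omega)\,Z_\omega\ .
\end{equation}

Next consider the configurations without insertions in which a strand $\alpha$, the path $\omega$ and a strand $\beta$ follow each other on a loop. They prescribe the same number $k_z$ of pairs at each site. Their total weight is $\frac14t_\alpha t_\beta\,t(\omega)$ times the integral $Z_\omega$ with two changes: the factors for $\alpha$ and $\beta$ are omitted, and $s$ and $\bar s$ are inserted at their outer ends. The insertions have modulus at most one and the rest of the integrand is positive, so removing them gives an upper bound. Restoring the two factors only adds nonnegative terms to the expansion. Summing over $\omega,\alpha,\beta$ and using (\ref{walk}), we obtain
\begin{equation}\label{same}
{\rm Prob}(x,y\hbox{ lie on one loop})\ \le\ c\,G(x,y)\ .
\end{equation}

By (F2) there is a box $D$ centered at $x$, of fixed size, with $\sum_{z\in\partial D}G_D(x,z)\le\frac12$. We can iterate (F3) on $\Sigma$ until the box meets $y$ or a cone point. Put $r=\lceil\log^2N\rceil$. For large $N$, one of any two sites at lattice distance $r$ is at least $r/2$ away from all cone points. Starting the iteration there gives $G(x,y)\le c\,e^{-c'r}$.

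Call a configuration good if all loops have diameter less than $r$ and all strands with $i>r$ are empty. A larger loop contains two sites at distance exactly $r$. A strand is occupied with probability $\av{t_\alpha\cos\theta/(1+t_\alpha\cos\theta)}\le t_\alpha$. By (\ref{same}), the probability of not being good is thus at most $cN^4e^{-c'r}=O(N^{-k})$. Good configurations are homologically trivial, so the same bound holds after we return to the trivial class.

In a good configuration, $h$ equals an integer constant plus $\sum_C\pm h_C$, with independent signs. Here $h_C$ is the winding number of the loop $C$ in a disc of $O(r^2)$ plaquettes that contains it, and zero outside. Such a disc contains $O(r^3)$ occupied strands. Hence $|h_C|=O(r^3)$, and each plaquette lies in $O(r^3)$ of the discs. The Cauchy-Schwarz inequality gives
$$\sum_C(h_C,q)^2\le c\,r^{11}\sum_pq_p^2\ .$$
The average of $e^{2\pi i(h,q)}$ over the signs is
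$$\prod_C\cos2\pi(h_C,q)\ \ge\ 1-2\pi^2\sum_C(h_C,q)^2\ ,$$
and (\ref{flat}) follows.

\section{The jump in the topology}

We can now state the result. Let $\Sigma$, $n$ and $\gamma$ be arbitrary, put $\kappa_c=(nT_c)^{-1/2}$, and let $a\to0$.

\medskip\noindent
{\bf (A)} {\it In the homogeneous model with $\kappa>\kappa_c$, one has $P(0)\to1$ and}
\begin{equation}\label{A}
W[\xi]\ \to\ \exp\Big\{-2\pi e^2\int\xi\,\frac{-\Delta}{-\Delta+\mu^2}\,\xi\Big\}\ ,\qquad\mu^2=\frac{2e^2}{\Te}\ .
\end{equation}
{\it The ratio $\mu^2/e^2$ decreases to $8$ as $\kappa\downarrow\kappa_c$.}

\medskip\noindent
{\bf (B)} {\it In the homogeneous model with $\kappa<\kappa_c$,}
\begin{equation}\label{B}
W[\xi]\ \to\ \frac{\sum_{j\in\Z}e^{-2\pi e^2\int(\xi-j)^2}}{\sum_{j\in\Z}e^{-2\pi e^2|\Sigma|j^2}}\ ,
\end{equation}
{\it and, with $\eta=2$,}
\begin{equation}\label{BQ}
\sum_Q\Big|P(Q)-\frac{e^{-\pi Q^2/w_\Sigma}}{\sum_{Q'}e^{-\pi Q'^2/w_\Sigma}}\Big|\ \le\ a^{\eta-o(1)}\ .
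\end{equation}

\medskip\noindent
{\bf (C)} {\it Let $T_b$ and $w_p$ depend arbitrarily on position and on $a$, subject to}
\begin{equation}\label{holder}
w(\Lambda)\le K\,2^{-\eta j}\quad\hbox{\it for all $j$ and all cells $\Lambda$ of level $j$,}
\end{equation}
{\it with fixed $K,\eta>0$. If all $T_b\le T_1<T_c$, then $P(0)\to1$. If all $T_b\ge T_2>T_c$, then (\ref{BQ}) holds. For fixed $T_1,T_2$, both statements are uniform in $T_b$ and $w_p$.}

\medskip
Equation (\ref{A}) describes the field strength of a free vector field of mass $\mu$. Equation (\ref{B}) describes pure Maxwell theory, summed over all bundles.

To derive these statements we must restore the term $\sum w_ph_p^2$. We cannot simply insert it into the limits of section 4, because in the rough phase its average diverges logarithmically. Instead we trap $\Omega$ between forms that involve only finitely many averages of $h$:
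$$\Omega_J[T,\lambda](h)=T|\nabla h|^2+\lambda\sum_{\Lambda\ {\rm of\ level}\ J}h_\Lambda^2\ .$$
Here $h_\Lambda$ is the average of $h$ over the cell $\Lambda$.

Let us first find the limit for such a form, with $J$ and $\lambda>0$ fixed. In the massless model, the vector $(h_\Lambda)$ is defined modulo common integer shifts. The Fourier transform of its distribution is $f(q)$, with $q$ constant on the cells. Section 4 therefore determines its limit in law:
\begin{itemize}
\item For $T\le T_c$, the differences of the $h_\Lambda$ are those of a free field with action $\pi\Te\int(\nabla h)^2$. The constant mode is independent of them and uniformly distributed.
\item For $T>T_c$, all $h_\Lambda$ are equal to one integer. This follows from (\ref{flat}), since $\sum q_p^2=O(a^2)$.
\end{itemize}
Now multiply $e^{-\pi\lambda\sum h_\Lambda^2}$ by the exponential of any linear function of the $h_\Lambda$, and sum over common integer shifts. The result is bounded and continuous, so its average converges. For $T\le T_c$, the exponential moments of the $h_\Lambda$ in the model $\Omega_J$ thus tend to those of a real Gaussian field with action
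\begin{equation}\label{gauss}
\pi\Te\int(\nabla h)^2+\pi\lambda\sum_\Lambda h_\Lambda^2\ .
\end{equation}
For $T>T_c$ they tend to those of a constant integer field with weight $e^{-\pi\lambda\sum h_\Lambda^2}$.

The comparison with $\Omega$ uses the Poincar\'e inequality. On a cell of $l\times l$ plaquettes, the lowest nonzero eigenvalue of the free Laplacian is $4\sin^2(\pi/2l)\ge4/l^2$. So
\begin{equation}\label{poincare}
\frac1{l^2}\sum_{p\in\Lambda}(h_p-h_\Lambda)^2\le\frac14|\nabla h|^2_\Lambda\ .
\end{equation}
In the homogeneous model this gives, with $\lambda_J=2e^24^{-J}$,
$$\Omega_J[T,\lambda_J]\ \le\ \Omega\ \le\ \Omega_J[T+\tfrac14\lambda_J,\lambda_J]\ .$$
Let $\xi$ be constant on the cells of some level. By (I1), the average in (\ref{dual}) lies between the averages for these two forms. Take $a\to0$ and then $J\to\infty$.

If $T<T_c$, then $T+\lambda_J/4<T_c$ for large $J$. Since $\Te$ is continuous, both forms lead through (\ref{gauss}) to the action $\pi\int\{\Te(\nabla h)^2+2e^2h^2\}$. Hence
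$$\av{e^{2\pi(h,w\xi)}}_\Omega\ \to\ \exp\Big\{4\pi e^4\int\xi\,(-\Te\Delta+2e^2)^{-1}\xi\Big\}\ ,$$
and (\ref{dual}) becomes (\ref{A}). If $T>T_c$, both forms give a constant integer $j$ with weight $e^{-2\pi e^2|\Sigma|j^2}$, and (\ref{dual}) becomes (\ref{B}).

To pass to general $\xi$, note that (\ref{dual}) and Jensen's inequality give $W[\xi]\ge e^{-\pi\sum w\xi^2}$. To second order this says $\av{(\xi,\Phi)^2}\le2\pi\sum w\xi^2$. So $W$ is continuous in the $L^2$ norm of $\xi$, uniformly in $a$, and approximation by step functions suffices. For constant $\xi$ the limit (\ref{A}) equals one, which means $P(0)\to1$. The value $\mu^2/e^2=8$ follows from (\ref{left}). This proves (A) and (\ref{B}).

Next we prove (\ref{BQ}), directly in the setting of (C). Since $\Omega'\ge T_2|\nabla h|^2$, the average in (\ref{exact}) lies between $1$ and $f(Qw/w_\Sigma)$, evaluated at $T_2$. For this charge, (\ref{holder}) gives
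$$\sum_pq_p^2\le Q^2\,\frac{\max_pw_p}{w_\Sigma}\le Ka^\eta\,\frac{Q^2}{w_\Sigma}\ .$$
Condition (\ref{holder}) also bounds $w_\Sigma$, and hence $\sum_Q(1+Q^2/w_\Sigma)e^{-\pi Q^2/w_\Sigma}$. So the errors (\ref{flat}) can be summed over $Q$, and (\ref{BQ}) follows.

It remains to treat the case $T_b\le T_1$. Let $h^{(j)}$ be the function that equals $h_\Lambda$ on each cell of level $j$, and put $\|h\|^2=\sum w_ph_p^2$. If $\Lambda'$ is a quarter of $\Lambda$, then (\ref{poincare}) gives $(h_{\Lambda'}-h_\Lambda)^2\le|\nabla h|_\Lambda^2$. Together with (\ref{holder}),
$$\|h^{(j+1)}-h^{(j)}\|\le\sqrt K\,2^{-\eta j/2}\,|\nabla h|\ .$$
Summing over $j\ge J$, we find $\|h\|^2\le2\|h^{(J)}\|^2+\delta_J|\nabla h|^2$, where $\delta_J\to0$ independently of $a$. Choose $J$ with $T_1+\delta_J\le T_c$. Then
$$\Omega\ \le\ \Omega_J[T_c,2K]\ ,$$
and the right side no longer depends on $T_b$ or $w_p$. By (I1), the ratio (\ref{theta}) is at least the same ratio for $\Omega_J[T_c,2K]$. The latter tends to one for every $\vartheta$, because the limiting massless distribution is invariant under $h_\Lambda\to h_\Lambda+\vartheta$. Integrating over $\vartheta$ gives $P(0)\to1$. This completes the derivation.

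\section{Consequences and open questions}

\head{The two phases}

The transition proposed in \cite{s1} exists, but several of its features differ from what the single-tube estimate suggests.

First, there is only one transition. All Euler numbers appear together at $\kappa_c$. Below it the limits (\ref{B}) and (\ref{BQ}) are analytic in $\kappa$, so nothing happens at the thresholds with $m\ge2$.

Second, the continuum observables do not behave as at a second-order transition. The probability $P(0)$ jumps from $1$ to $1/\sum_Qe^{-\pi Q^2/(2e^2|\Sigma|)}$. For a large membrane, $\av{Q^2}/|\Sigma|$ jumps from $0$ to $e^2/\pi$. The penetration depth $1/\mu$ does not diverge as $\kappa\downarrow\kappa_c$; it tends to $1/(\sqrt8\,e)$. This is how the universal jump of Nelson and Kosterlitz \cite{kt} appears on the membrane.

Third, the value $1/4$ found in \cite{s1} is the critical value of the renormalized temperature $\Te$. The bare value depends on the regularization, and here $\kappa_c>2/\sqrt n$. The published Monte Carlo value $\pi T_c\approx0.665$ \cite{hp} corresponds to $\kappa_c\approx2.17/\sqrt n$.

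Fourth, $\Sigma\times S^1$ dominates at strong coupling only if $n=1$. To see this, group the plaquettes of the homogeneous model into adjacent pairs $p,p'$. Fix $m_p+m_{p'}$ and all other vorticities. Then $m_p$ has a shifted Gaussian weight $e^{-\pi\tau(m_p-t)^2}$, with
$$\tau=\sup_{h\ {\rm real}}\frac{(h_p-h_{p'})^2}{\Omega(h)}\le\frac1T\ .$$
By (I3) and (I1), the conditional average of $e^{2\pi im_p/n}$ has modulus at most
$$\zeta=\sum_je^{-\pi j^2/T}\cos\frac{2\pi j}n\Big/\sum_je^{-\pi j^2/T}\ ,$$
and $\zeta<1$ for $n>1$. So each pair carries an exceptional fibre with conditional probability at least $(1-\zeta)/2$. With probability tending to one, there are then of order $a^{-2}$ exceptional fibres in {\it both} phases, and the base orbifold is hyperbolic. For $n>1$, the transition is one between geometries: at strong coupling only $H^2\times\R$ occurs, and at weak coupling $\widetilde{SL}_2$ occurs as well.

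Finally, the uniformity in (C) allows us to average over metrics. Suppose that the metric has a probability distribution in the full theory, such that the hypotheses of (C) hold with probability close to one for large $K$, uniformly in $a$. Then the conclusions hold after averaging. The conformal factor does not enter $T_b$, and (\ref{holder}) admits singular area measures. So within this class, fluctuations of the conformal factor do not move $\kappa_c$, as was assumed in \cite{s1}.

\head{Confinement of momentum}

A test particle with $k$ units of Kaluza-Klein momentum that encircles a region $D$ measures the flux of $kA$ through it. Its Wilson loop is $W[\xi]$ with $\xi=k/n$ on $D$ and $\xi=0$ elsewhere. Let us take $a\to0$ first, then make $\Sigma$ large, and let $D$ be a long rectangle of width $r$ far from the cone points. In (\ref{B}) only $j=0$ survives. In (\ref{A}) one uses $\int\frac{dp}{2\pi}\frac{2-2\cos pr}{p^2+\mu^2}=(1-e^{-\mu r})/\mu$. The static potential is
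$$
{\cal V}(r)=\frac{2\pi k^2}{\gamma n^3\kappa^2}\times\begin{cases}(1-e^{-\mu r})/\mu&\hbox{for }\kappa>\kappa_c\ ,\\ r&\hbox{for }\kappa<\kappa_c\ .\end{cases}
$$
So the confinement suggested in \cite{s1} takes place at weak coupling and is absent at strong coupling. The tension is finite and quadratic in $k$. A dilute gas, as used in \cite{s2}, gives instead a tension that depends on the cutoff and is periodic in $k$ with period $n$. With the cutoff removed first, multiples of $n$ are confined too.

\head{What has not been shown}

The strong-coupling results and the bound $T_c<1/4$ rest on (F1), which at present is available as a preprint. The weak-coupling results do not use it.

At $\kappa=\kappa_c$ our argument covers the forms $\Omega_J$, in which the Maxwell field is averaged over cells of fixed size. It does not cover (\ref{latt}) itself, because the comparison raises $T$ slightly.

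Our cutoff is tied to the flat reference metric, and the genus and moduli of $\Sigma$ are held fixed. Statement (C) says nothing about metrics whose local temperature lies on both sides of $T_c$. Nor does it apply to the sum over saddle points in \cite{s2}, where the gravitational action is unbounded below and the tubes were found to have finite action. Whether the jump survives in that setting remains open.

\end{document}
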